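\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}

\begin{document}

\title{Resolving Visible Reticulations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\cN$ be a phylogenetic network. A resolution of $\cN$ is obtained by keeping exactly one incoming arc at each visible reticulation. We show that, if every resolution has treewidth at most $w$, then one can decide in $n^{O(w)}$ time whether $\cN$ displays a given binary network, where $n$ is the size of the input. Reticulation-visible networks are the case $w=1$. Furthermore, this result is sharp in two senses, even for displaying trees. The problem is W[1]-hard in $w$, and it becomes NP-complete if the resolutions may range over any class of unbounded treewidth that is closed under topological minors. We also improve both the base and the parameter in the known fixed-parameter algorithm for displaying trees in networks with few invisible reticulations.
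\end{abstract}

\maketitle

\section{Introduction}

Hybridisation and lateral gene transfer turn the history of many groups of species into a network, inside which each gene still follows a tree. Checking a proposed network against such a tree, or against a simpler network, is therefore a basic computational task. It is hard in general, but two apparently unrelated restrictions make it tractable for trees: that the reticulations of the network are visible, or that the network has small treewidth. In this paper, we show that both are instances of one weaker restriction, and that this restriction suffices even when the object sought is itself a network. The remainder of the introduction states this result and its two companions.

Let $X$ be a finite set with $|X|\ge 2$. A {\em network on $X$} is an acyclic digraph in which
\begin{enumerate}[(i)]
\item one vertex, the {\em root}, has in-degree zero and out-degree two;
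\item the elements of $X$, the {\em leaves}, have in-degree one and out-degree zero; and
\item every other vertex is a {\em tree vertex}, with in-degree one and out-degree two, or a {\em reticulation}, with in-degree at least two and out-degree one.
\end{enumerate}
Parallel arcs are allowed. A network is {\em binary} if it has no parallel arcs and each reticulation has in-degree two, and it is a {\em tree} if it has no reticulations. A network $\cN$ on $X$ {\em displays} a network $\cN'$ on $X$ if some subgraph of $\cN$ is a subdivision of $\cN'$, with each leaf corresponding to itself. We study the following problem.

\medskip
\noindent {\sc Network Containment} \\
{\em Instance:} A network $\cN$ on $X$ and a binary network $\cN'$ on $X$. \\
{\em Question:} Does $\cN$ display $\cN'$?
\medskip

\noindent The case in which $\cN'$ is a tree is {\sc Tree Containment}, and is already NP-complete~\cite{kan08}.

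A vertex $v$ is {\em visible} if, for some leaf $\ell$, every directed path from the root to $\ell$ contains $v$. A network is {\em reticulation-visible} if all of its reticulations are visible. Bordewich and Semple~\cite{bor16} and, independently, Gunawan, DasGupta, and Zhang~\cite{gun17} solved {\sc Tree Containment} in polynomial time for binary reticulation-visible networks. Gunawan~\cite{gun18} and Weller~\cite{wel18} later achieved linear time. Beyond this class, Weller~\cite{wel18} gave an $O(3^t|\cN||X|)$ algorithm. Here $t$ is the largest number, in one block of $\cN$, of invisible tree vertices whose parent is a reticulation. In another direction, van Iersel, Jones, and Weller gave a $2^{O(k^2)}|\cN|$ algorithm for binary networks of treewidth $k$~\cite{ier23}, and a better dependence on the larger parameter scanwidth~\cite{ier26}. Less is known about {\sc Network Containment}. Janssen and Murakami~\cite{jan21} solved it in linear time for tree-child networks, a proper subclass of the reticulation-visible networks, and asked whether it is tractable on the other classes on which {\sc Tree Containment} is.

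A {\em resolution} of $\cN$ is a digraph obtained by deleting all but one of the incoming arcs at each visible reticulation. Nothing else is deleted. The {\em resolved treewidth} of $\cN$ is the maximum treewidth of the underlying graph of a resolution. It is at most the treewidth of $\cN$, and a binary network is reticulation-visible precisely if its resolved treewidth is one. Our first main result is the following.

\begin{theorem}
Let $\cN$ be a network on $X$ and let $\cN'$ be a binary network on $X$, with $n$ arcs in total. Given an upper bound $w$ on the resolved treewidth of $\cN$, one can decide in $n^{O(w)}$ time whether $\cN$ displays $\cN'$. In particular, {\sc Network Containment} can be decided in polynomial time if $\cN$ is reticulation-visible.
\label{main}
\end{theorem}

Thus both hypotheses of the theorem of Bordewich and Semple can be relaxed at once. We have not optimised the exponent, and the algorithms of~\cite{gun18,wel18} remain faster in the case that they treat. We also do not know whether resolved treewidth can be computed efficiently. However, any upper bound will do, and the next parameter supplies one that is computable in quadratic time.

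A {\em reticulation cycle ending at $u$} consists of two distinct directed paths from some vertex to $u$ that have only their ends in common. The {\em overlap} of $\cN$ is the maximum, over all vertices $v$, of the number of invisible reticulations $u$ such that $v$ lies on a reticulation cycle ending at $u$.

\begin{theorem}
Let $\cN$ be a network on $X$ with $n$ arcs and overlap $h$, and let $\cT$ be a tree on $X$. Then $\cN$ has resolved treewidth at most $h+1$, and one can decide whether $\cN$ displays $\cT$ with $O(n^2+2^h(h+1)^2n|X|)$ arithmetic operations.
\label{overlap}
\end{theorem}

Contracting the arcs that join two reticulations does not change the displayed trees, and we will see that afterwards $h\le t$. Hence Theorem~\ref{overlap} lowers the base in Weller's bound from $3$ to $2$, and does so for a smaller parameter. Moreover, there are binary networks with $h=1$ for which both $t$ and the treewidth are arbitrarily large (Section~\ref{comparison}).

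It is natural to ask whether Theorem~\ref{main} holds for a wider class of resolutions, or with an exponent that is independent of $w$. The last result answers both questions negatively, assuming that ${\rm P}\ne{\rm NP}$ and ${\rm FPT}\ne{\rm W}[1]$, respectively.

\begin{theorem}
\label{sharp}
\leavevmode
\begin{enumerate}[{\rm (i)}]
\item Let $\cG$ be a class of graphs closed under topological minors, and restrict $\cN$ to binary networks whose resolutions all have their underlying graph in $\cG$. If $\cG$ has bounded treewidth, then {\sc Tree Containment} and {\sc Network Containment} can be decided in polynomial time. Otherwise, both are NP-complete.
\item {\sc Tree Containment} for binary networks is {\rm W[1]}-hard when parameterised by a given upper bound on the resolved treewidth.
\end{enumerate}
\end{theorem}

Section~\ref{prelim} collects some elementary lemmas. The algorithm behind Theorem~\ref{main} is described and proved correct in Section~\ref{algorithm}, and its running time is bounded in Section~\ref{running}. Theorems~\ref{overlap} and~\ref{sharp} are proved in Sections~\ref{trees} and~\ref{sharpness}, respectively.

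\section{Preliminaries}
\label{prelim}

Paths in networks are directed, and each vertex is an ancestor and a descendant of itself. It is convenient to give every network one extra arc, the {\em stem}, which enters the root and has no tail. Let $V$ be the vertex set of $\cN$. For $A\subseteq V$, we write $\delta(A)$ for the set of arcs with exactly one end in $A$. In particular, the stem is in $\delta(A)$ precisely if the root is in $A$.

A vertex $u$ {\em dominates} a vertex $z$ if every path from the stem to $z$ contains $u$. This relation is transitive. We write $L(v)$ for the set of leaves dominated by $v$ in $\cN$, and $L'(y)$ for the set of leaves dominated by $y$ in $\cN'$. For each visible reticulation $v$ of $\cN$, fix a leaf $\ell(v)\in L(v)$.

\begin{lemma}
Suppose that $u$ dominates $z$ in a network, or in a subdivision of a network.
\begin{enumerate}[{\rm (i)}]
\item If $v$ is an ancestor of $z$, then either $u$ dominates $v$ or $v$ is a proper ancestor of $u$.
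\item If $v$ also dominates $z$, then one of $u$ and $v$ dominates the other.
\item If $u\ne z$ is a reticulation and $C$ is a reticulation cycle ending at $z$, then $u$ dominates every vertex of $C$ and does not lie on $C$.
\end{enumerate}
\label{dom}
\end{lemma}

\begin{proof}
If some path from the stem to $v$ avoids $u$, then its extension to $z$ meets $u$ after $v$. This gives (i), and (ii) follows by applying (i) twice. For (iii), let $s$ be the common first vertex of the two paths of $C$. A path from the stem to $s$ can be extended to $z$ along either of them, so it contains $u$. Also, $u\ne s$ since $s$ has out-degree two. Thus $u$ is a proper ancestor of every vertex of $C$, and (i) applies.
\end{proof}

If $\cN$ contains a subdivision of $\cN'$, then, by acyclicity, a path from the stem of $\cN$ to the root of this subdivision meets it nowhere else. Adding such a path gives a subdivision $E$ of $\cN'$ in which the stem of $\cN'$ is represented too. We call $E$ an {\em embedding}. Each arc of $E$ is {\em labelled} by the arc of $\cN'$ that it helps to represent. Each vertex of $E$ either {\em plays} a vertex of $\cN'$ or {\em subdivides} an arc of $\cN'$.

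\begin{lemma}
Let $E$ be an embedding of $\cN'$ in $\cN$, and let $v$ be a visible vertex of $\cN$. Then $v$ is in $E$. If $v$ plays $y$, then $L(v)\subseteq L'(y)$. If $v$ subdivides $a$, then every path in $\cN'$ from the stem to a leaf in $L(v)$ uses $a$.
\label{pinned}
\end{lemma}

\begin{proof}
A path in $\cN'$ from the stem to a leaf in $L(v)$ is represented by a path in $E$, and the latter contains $v$.
\end{proof}

We use treewidth in Section~\ref{algorithm} only through the following standard fact.

\begin{lemma}
Let $H$ be a graph with vertex set $V$, treewidth at most $w$, and maximum degree at most four. Then there is a collection $\cA$ of non-empty subsets of $V$ such that $V\in\cA$, each member with at least two elements is the disjoint union of two other members, and at most $4(w+1)$ edges join any member to its complement.
\label{cuts}
\end{lemma}

\begin{proof}
Take a rooted tree decomposition of width at most $w$. By duplicating bags, we may assume that each node has at most two children, and that each $v\in V$ has a leaf node $t_v$ of its own whose bag contains $v$. For each node $t$, let $A_t$ consist of those $v$ for which $t_v$ is a descendant of $t$. The non-empty sets $A_t$ have the first two properties. Suppose that an edge joins $u\in A_t$ to $v\notin A_t$. The nodes whose bags contain $u$ or $v$ form a subtree, which includes $t_u$ and $t_v$, and therefore $t$. So each such edge has an end in the bag of $t$.
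\end{proof}

\section{The Algorithm}
\label{algorithm}

This section presents the algorithm {\sc NetworkDetection}. It assembles an embedding from pieces, recording only the labels on the boundary of each piece. This is the usual approach to bounded treewidth (see~\cite{mat92,ier23}) and, as in~\cite{arn87}, the pieces are found without being given a decomposition. Two difficulties are specific to our setting. First, the pieces have small boundary only in an unknown resolution, of which there may be exponentially many. We show that the labels on the boundary determine which visible reticulations a piece contains. This develops the observation, central to~\cite{gun17,wel18}, that a visible vertex is tied to the leaves it dominates. Second, an embedding of a network may use two arcs into a visible reticulation, and then it lies in no resolution. We show that the second arcs can be left unrecorded, apart from some that lie on disjoint cycles.

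A {\em labelling} is a partial map from the arcs of $\cN$ to the arcs of $\cN'$. A {\em state} is a pair $(A,\beta)$, where $A\subseteq V$ and $\beta$ is a labelling that labels only arcs in $\delta(A)$. Suppose that $(A_1,\beta_1)$ and $(A_2,\beta_2)$ are states with $A_1\cap A_2=\emptyset$, and that each arc joining $A_1$ and $A_2$ is either unlabelled in both or has the same label in both. Their {\em merge} is then $(A_1\cup A_2,\beta)$, where $\beta$ is the restriction of $\beta_1\cup\beta_2$ to $\delta(A_1\cup A_2)$. Here is the algorithm in outline. The terms {\em valid} and {\em admissible} are defined in the two subsections that follow.

\medskip
\noindent {\sc NetworkDetection}$(\cN,\cN',w)$
\begin{enumerate}[1.]
\item Let $\cL$ be the set of admissible states $(\{v\},\beta)$ such that $\beta$ is valid at $v$.
\item While two states in $\cL$ have a merge that is admissible and not in $\cL$, add this merge to $\cL$.
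\item Return {\bf Yes} if $\cL$ contains a state of the form $(V,\beta)$, and {\bf No} otherwise.
\end{enumerate}

\subsection{Valid Labellings}

For each reticulation $y$ of $\cN'$, choose one incoming arc $s(y)$ and call it {\em secondary}. All other arcs of $\cN'$ are {\em primary}, so each vertex of $\cN'$ has exactly one incoming primary arc.

A {\em candidate} for a reticulation $y$ of $\cN'$ is a visible reticulation $v$ of $\cN$ such that $L(v)\subseteq L'(y)$ and $v$ is an ancestor of every leaf in $L'(y)$. By Lemma~\ref{pinned}, a visible reticulation that plays $y$ in some embedding is a candidate for $y$. If $v_1$ and $v_2$ are candidates for $y$, then each is an ancestor of a leaf dominated by the other. By two applications of Lemma~\ref{dom}(i), one of them dominates the other. Therefore, if $y$ has a candidate, it has a unique candidate $d(y)$ that dominates all of its candidates. A pair $(e,a)$, consisting of an arc of $\cN$ and an arc of $\cN'$, is {\em free} if $a=s(y)$ and $e$ enters $d(y)$ for some $y$. The {\em reduction} of a labelling is obtained by erasing the label $a$ from $e$ whenever $(e,a)$ is free.

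A {\em pattern} at a vertex $v$ of $\cN$ is a labelling of arcs incident with $v$ that has one of the following forms.
\begin{itemize}
\item[(P1)] No arc is labelled.
\item[(P2)] Exactly one incoming arc $e$ and one outgoing arc are labelled, both by the same arc $a$, and $(e,a)$ is not free. We say that $v$ {\em subdivides} $a$.
\item[(P3)] For some vertex $y$ of $\cN'$, the labelled incoming and outgoing arcs of $v$ are mapped bijectively to the incoming and outgoing arcs of $y$, respectively, and $v=y$ if $y$ is a leaf. We say that $v$ {\em plays} $y$.
\end{itemize}
A pattern at the root must, in addition, label the stem of $\cN$ by the stem of $\cN'$. A labelling is {\em valid at $v$} if its restriction to the arcs incident with $v$ is the reduction of a pattern at $v$.

\begin{lemma}
If $E$ is an embedding of $\cN'$ in $\cN$, then the reduction of its labelling is valid at every vertex. Conversely, if some labelling is valid at every vertex of $\cN$, then $\cN$ displays $\cN'$.
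\label{valid}
\end{lemma}

\begin{proof}
For the first assertion, we need only check that $d(y)$ does not subdivide $s(y)$ in $E$. This follows from Lemma~\ref{pinned}, since every leaf of $\cN'$ can be reached using only primary arcs.

For the converse, choose at each vertex $v$ a pattern $\pi_v$ that witnesses validity. Let $\psi$ give each arc the label, if any, that it has in the pattern at its tail, and let $\psi$ map the stem to the stem. If $e$ enters $v$ and $(e,a)$ is not free, then
\begin{equation}
\psi(e)=a \quad\text{if and only if}\quad \pi_v(e)=a.
\label{agree}
\end{equation}
We show, for the vertices $z$ of $\cN'$ in topological order, that exactly one vertex plays $z$ and that, for each arc $a$ entering $z$, the arcs in $\psi^{-1}(a)$ form a path $P_a$ with the following properties. It starts at the player of the tail of $a$ (or with the stem, if $a$ is the stem), it ends at the player of $z$, and its inner vertices subdivide $a$.

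Let $a$ enter $z$. The tail of an arc in $\psi^{-1}(a)$ either plays the tail of $a$ or subdivides $a$. In the latter case, it is entered by an arc in $\psi^{-1}(a)$, by (P2) and~(\ref{agree}). The tail of $a$, if there is one, has a unique player by induction, and no vertex has two outgoing arcs in $\psi^{-1}(a)$. Since $\cN$ is acyclic, it follows that $\psi^{-1}(a)$ is a single path $P_a$ that starts as required and whose inner vertices subdivide $a$. Let $e$ be its last arc. If $(e,a)$ is not free, then, by~(\ref{agree}), the head of $e$ subdivides $a$ or plays $z$. As $P_a$ does not continue, it plays $z$.

First take $a$ to be the primary arc into $z$. Then $P_a$ ends at a player $u$ of $z$. By~(\ref{agree}), every player of $z$ is entered by an arc of $P_a$, and it is not an inner vertex of $P_a$. So $u$ is the only player of $z$. Now suppose that $z$ is a reticulation and take $a=s(z)$. If $u=d(z)$, then $P_a$ ends at $u$, whether or not its last arc forms a free pair with $a$. Otherwise, (\ref{agree}) shows that the arc labelled $a$ by $\pi_u$ lies on $P_a$, and again $P_a$ ends at $u$. This completes the induction.

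No vertex has two roles, so the union of the paths $P_a$ is an embedding of $\cN'$.
\end{proof}

\subsection{Admissible States}

For each vertex of $\cN$ that is not a visible reticulation, choose one incoming arc, and let $F$ be the set of chosen arcs. Every resolution contains $F$. For each leaf $\ell$, let $Q_\ell$ be the unique path of primary arcs in $\cN'$ from the stem to $\ell$. Set $b=8w+9$. A state $(A,\beta)$ is {\em admissible} if it satisfies the following conditions.
\begin{itemize}
\item[(A1)] At most $b$ arcs of $\delta(A)$ are in $F$ or are labelled by $\beta$.
\item[(A2)] A visible reticulation $v$ is in $A$ if and only if there is an odd number of arcs $e\in\delta(A)$ such that $\beta(e)$ is an arc of $Q_{\ell(v)}$ and the head of $e$ is an ancestor of $v$.
\end{itemize}

Let $E$ be an embedding of $\cN'$ in $\cN$. For each reticulation $y$ of $\cN'$, the last arc of $E$ labelled $s(y)$ is the {\em closing arc} of $y$. It enters the player of $y$. Deleting the closing arcs from $E$ leaves a spanning tree $B$ of $E$, directed away from the root. Each closing arc forms a unique cycle with $B$ and, as $\cN$ is acyclic, this is a reticulation cycle ending at the head of the arc. We call the closing arc of $y$ {\em exceptional} if the player of $y$ is visible but is not $d(y)$.

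\begin{lemma}
The cycles that the exceptional arcs form with $B$ are pairwise vertex-disjoint.
\label{disjoint}
\end{lemma}

\begin{proof}
Let $y_1\ne y_2$ have exceptional closing arcs, with players $v_1$ and $v_2$ and cycles $C_1$ and $C_2$. Suppose that these cycles share a vertex $z$. As $v_i$ is a candidate for $y_i$, the reticulation $d(y_i)\ne v_i$ dominates $v_i$ in $\cN$. By Lemma~\ref{dom}(iii), it dominates $z$. Hence, by Lemma~\ref{dom}(ii), we may assume that $d(y_1)$ dominates $d(y_2)$. Then
$$\emptyset\ne L(v_2)\subseteq L(d(y_2))\subseteq L(d(y_1))\subseteq L'(y_1).$$
Also $L(v_2)\subseteq L'(y_2)$, so $y_1$ and $y_2$ dominate a common leaf in $\cN'$. Thus $y_i$ dominates $y_j$ in $\cN'$, where $\{i,j\}=\{1,2\}$, and so $v_i$ dominates $v_j$ in $E$. Applying Lemma~\ref{dom}(iii) in $E$, every vertex of $C_j$ is a proper descendant of $v_i$. But every vertex of $C_i$ is an ancestor of $v_i$, contradicting the existence of $z$.
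\end{proof}

\begin{lemma}
Suppose that $\cN$ has resolved treewidth at most $w$. Let $E$ be an embedding of $\cN'$ in $\cN$, and let $\phi$ be the reduction of its labelling. Then there is a collection $\cA$ of non-empty subsets of $V$ such that $V\in\cA$, each member with at least two elements is the disjoint union of two other members, and $(A,\phi|_{\delta(A)})$ is admissible for all $A\in\cA$.
\label{decompose}
\end{lemma}

\begin{proof}
Let $H$ have vertex set $V$ and consist of $F$, the arcs of $B$, and the closing arcs that enter invisible reticulations. Each visible reticulation has exactly one incoming arc in $H$, so $H$ is contained in a resolution and has treewidth at most $w$. A reticulation has at most two incoming arcs in $E$ and at most one in $F$, so $H$ has maximum degree at most four. Let $\cA$ be given by Lemma~\ref{cuts}, and let $A\in\cA$. Apart from the stem, $\delta(A)$ contains at most $4(w+1)$ arcs of $H$.

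A closing arc that is neither in $H$ nor exceptional forms a free pair with its label. Hence every arc labelled by $\phi$ is in $H$ or is exceptional. If an exceptional arc is in $\delta(A)$, then so is another arc of its cycle, and that arc is in $B$. By Lemma~\ref{disjoint}, there are therefore at most $4(w+1)$ exceptional arcs in $\delta(A)$. This gives (A1).

Now let $v$ be a visible reticulation. Reduction erases no primary label, so the arcs whose $\phi$-labels are on $Q_{\ell(v)}$ form a path from the stem to $\ell(v)$. This path contains $v$, and an arc of it precedes $v$ precisely if its head is an ancestor of $v$. Since the stem has no tail in $A$, we have $v\in A$ if and only if an odd number of these preceding arcs are in $\delta(A)$. This gives (A2).
\end{proof}

\subsection{Correctness}

For each state $(A,\beta)$ in $\cL$, there is a labelling of the arcs incident with $A$ that agrees with $\beta$ on $\delta(A)$ and is valid at every vertex of $A$. Indeed, this holds in Step~1 and is preserved by merging. So, by Lemma~\ref{valid}, the answer {\bf Yes} is correct, whatever value of $w$ is supplied.

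Conversely, suppose that $\cN$ displays $\cN'$ and has resolved treewidth at most $w$. Take $\phi$ and $\cA$ as in Lemma~\ref{decompose}. We claim that $(A,\phi|_{\delta(A)})$ is eventually in $\cL$ for all $A\in\cA$. If $|A|=1$, this follows from Lemma~\ref{valid}. Otherwise, the state is admissible and is the merge of the states of two smaller members of $\cA$, so the claim follows by induction. Taking $A=V$, the algorithm returns {\bf Yes}.

\section{Running Time}
\label{running}

From here on, arc counts include the stems. Although $\delta(A)$ may be very large for an admissible state $(A,\beta)$, there are few such states.

\begin{lemma}
There are at most $(n+1)^{2b}$ admissible states.
\end{lemma}

\begin{proof}
We show that an admissible state $(A,\beta)$ is determined by $\beta$ and $F\cap\delta(A)$. Consider the vertices $v$ of $\cN$ in topological order. If $v$ is a visible reticulation, then (A2) determines whether $v\in A$. The root is in $A$ precisely if the stem is in $F\cap\delta(A)$. Any other vertex $v$ is entered by an arc $(u,v)\in F$, and exactly one of $u$ and $v$ is in $A$ precisely if this arc is in $F\cap\delta(A)$. Hence, by (A1), the state is specified by at most $b$ arcs, each with a label or none. There are at most $(n(n+1)+1)^b\le(n+1)^{2b}$ such specifications.
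\end{proof}

The ancestor and dominance relations, and with them the vertices $\ell(v)$ and $d(y)$, can be computed in polynomial time. A pattern labels at most three arcs, so Step~1 takes polynomial time. In Step~2, each pair of states in $\cL$ need be examined only once. Forming a merge, testing (A1) and (A2), and testing membership of $\cL$ in a sorted list all take polynomial time. The total is therefore $n^{O(w)}$, and the proof of Theorem~\ref{main} is complete.

\section{Displaying Trees}
\label{trees}

In this section, we prove Theorem~\ref{overlap} and compare it with earlier results. Without its restrictions at reticulations, the recursion below would test whether $\cT$ is weakly displayed in the sense of Huber, Moulton, Steel, and Wu~\cite{hub16}. Recording sets of invisible vertices goes back to Weller~\cite{wel18}. The gain comes from recording each one only along its reticulation cycles, and from fast subset convolution~\cite{bjo07}. The latter states that, for $\{0,1\}$-valued functions $f$ and $g$ on the subsets of an $h$-element set, all of the sums $\sum_{R\subseteq S}f(R)g(S-R)$ can be computed with $O(2^h(h+1)^2)$ arithmetic operations.

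\begin{proof}[Proof of Theorem~\ref{overlap}]
We first bound the resolved treewidth. Take a resolution and a spanning tree $B$ of it, directed away from the root. Each arc of the resolution outside $B$ enters an invisible reticulation $u$, and forms with $B$ a reticulation cycle ending at $u$. Let the bag at $v$ consist of $v$, its parent in $B$, and each $u$ for which one of these cycles contains $v$ and ends at $u$. These bags form a tree decomposition on $B$, and each has at most $h+2$ elements.

For an arc $e$ of $\cN$, let $J(e)$ be the set of invisible reticulations $u$ such that $e$ lies on a reticulation cycle ending at $u$. Let $e$ have head $v$, and let $a$ be an arc of $\cT$ with head $y$. Working upwards in $\cN$, define a family $\cR(e,a)$ of subsets of $J(e)$ by the first of the following rules that applies.
\begin{itemize}
\item[(R1)] If $v$ is a leaf, then $\cR(e,a)$ is $\{\emptyset\}$ if $v=y$, and is empty otherwise.
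\item[(R2)] If $v$ is a visible reticulation and $\ell(v)$ is not a descendant of $y$, then $\cR(e,a)$ is empty.
\item[(R3)] The family $\cR(e,a)$ consists of the sets $(R\cup\{v\})\cap J(e)$, where either $R\in\cR(e',a)$ for an arc $e'$ leaving $v$, or $R$ is the union of disjoint sets $R_1\in\cR(e_1,a_1)$ and $R_2\in\cR(e_2,a_2)$ for distinct arcs $e_1,e_2$ leaving $v$ and distinct arcs $a_1,a_2$ leaving $y$.
\end{itemize}
We claim that $\cN$ displays $\cT$ if and only if the family for the two stems is non-empty.

Suppose that $E$ is an embedding of $\cT$. By Lemma~\ref{pinned}, (R2) applies to no arc of $E$ with its label. By induction from the leaves, if $e$ has label $a$ in $E$, then $\cR(e,a)$ contains a set of vertices lying below $e$ in $E$. At a branching, the two sets are disjoint because $E$ is a tree.

Conversely, suppose that the family for the stems is non-empty. Unwinding the recursion gives a subdivision $\cT^*$ of $\cT$ and an incidence-preserving map $\theta$ from $\cT^*$ to $\cN$. This map fixes the leaves and sends the two arcs leaving a branching vertex to distinct arcs. It suffices to show that $\theta$ is injective on vertices. If not, choose $u=\theta(x_1)=\theta(x_2)$ with $x_1\ne x_2$ so that no proper ancestor of $u$ has two preimages. By acyclicity, neither of $x_1$ and $x_2$ is an ancestor of the other. Let $x$ be their last common ancestor. By the choice of $u$, the paths from $x$ to $x_1$ and $x_2$ map to a reticulation cycle ending at $u$. If $u$ is visible, then (R2) implies that $\ell(u)$ is a descendant of both $x_1$ and $x_2$ in the tree $\cT^*$, which is impossible. If $u$ is invisible, then $u\in J(e)$ for every arc $e$ of the cycle. So $u$ is inserted at $x_1$ and at $x_2$, and is retained all the way up to $x$. This contradicts the disjointness of $R_1$ and $R_2$ at $x$, and proves the claim.

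All of the sets used to evaluate $\cR(e,a)$ lie in the union of the sets $J(e')$ over the arcs $e'$ incident with $v$, and this union has at most $h$ elements. Using subset convolution for (R3), each of the $O(n|X|)$ families can be computed with $O(2^h(h+1)^2)$ operations. The leaves $\ell(v)$ are found in $O(n^2)$ time by deleting each vertex in turn. It remains to compute $J(e)$ in $O(n)$ time for each arc $e$ other than the stem.

Form $\cN_e$ from $\cN$ by making a new vertex $o$ the tail of both $e$ and the stem. Then $e$ lies on a reticulation cycle ending at $u$ if and only if $\cN_e$ has two internally disjoint paths from $o$ to $u$. Indeed, given the cycle, use the part of one side that starts with $e$, and extend the other side back to the stem. Given the two paths, take a path in $\cN$ from the root to the tail of $e$, and start the cycle at its last vertex on the path that uses the stem. For $v\ne o$, let $c(v)$ be the first vertex after $o$ that lies on every path from $o$ to $v$ in $\cN_e$. We have $c(v)=v$ if $o$ is a parent of $v$ or if two parents of $v$ have different values of $c$. Otherwise, $c(v)$ is the common value at the parents. So $c$ is computed in one pass. By Menger's theorem, a reticulation $u$ is the end of two internally disjoint paths from $o$ precisely if $c(u)=u$. (If $u$ is the head of $e$, both statements hold trivially.) This gives $J(e)$, and also $h$, within the stated bound.
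\end{proof}

\subsection{Comparison of Parameters}
\label{comparison}

The arcs that join two reticulations form disjoint trees, each directed towards one reticulation. An embedded tree meets each of these in at most one path. Contracting all such arcs therefore preserves the displayed trees, and it does not increase Weller's parameter $t$. After the contraction, the child of an invisible reticulation $u$ is an invisible tree vertex. Any two arcs entering a reticulation lie on a common cycle, so each vertex is in at most one block that has a cycle. The arc leaving $u$ is not a cut arc, as $u$ is invisible, and so the child of $u$ is in the block containing the reticulation cycles that end at $u$. It follows that $h\le t$.

The gap can be arbitrarily large. Let $q\ge 2$, and take a caterpillar with $q^2$ pendant vertices $p_{ij}$, where $1\le i,j\le q$, arranged row by row along its spine. Order the same vertices cyclically column by column. Give each two consecutive vertices a common child, and give this child a leaf. The resulting network is reticulation-visible and has the $q\times q$ grid as a minor. Now replace the arc $(s,p_{ij})$ entering each $p_{ij}$ by arcs $(s,g)$, $(g,g')$, $(g,u)$, $(g',u)$, and $(u,p_{ij})$, where $g$, $g'$, and $u$ are new, and give $g'$ a new leaf. Each $u$ is invisible, and the only reticulation cycle ending at it is its triangle. This binary network has $h=1$ and resolved treewidth two, while $t=q^2$ and its treewidth is at least $q$.

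\section{Sharpness}
\label{sharpness}

Both parts of Theorem~\ref{sharp} come from one construction. A {\em threshold formula} has variables $x_1,\ldots,x_p$, where $x_i$ takes values in $\{0,1,\ldots,m_i\}$ and $m_i\ge1$. Its {\em literals} are the statements $[x_i<j]$ and $[x_i\ge j]$ for $1\le j\le m_i$. Each clause is a disjunction of two, three, or four literals of distinct variables, and no literal occurs in two clauses. The {\em layout graph} consists of a path through all of the literals in the order
$$[x_1<1],\ldots,[x_1<m_1],\,[x_1\ge1],\ldots,[x_1\ge m_1],\,[x_2<1],\ldots,[x_p\ge m_p],$$
together with a vertex for each clause, adjacent to its literals.

\begin{lemma}
Let $\Phi$ be a threshold formula whose layout graph $G$ has treewidth $k$. In time polynomial in the size of $G$, one can construct a binary network $\cN$ and a tree $\cT$ such that
\begin{enumerate}[{\rm (i)}]
\item $\cN$ displays $\cT$ if and only if $\Phi$ is satisfiable;
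\item $\cN$ has resolved treewidth less than $14(k+1)$; and
\item if $G$ is planar and each clause has at most three literals, then every resolution of $\cN$ is planar.
\end{enumerate}
\label{gadget}
\end{lemma}

\begin{proof}
Let $\cT$ be the caterpillar whose leaves, in order from the root, are
$$f_0,\ z_{11},\ldots,z_{1m_1},\ f_1,\ z_{21},\ldots,z_{2m_2},\ f_2,\ \ldots,\ z_{pm_p},\ f_p,\ f_{p+1}.$$
To construct $\cN$, begin with a directed path, the {\em spine}, having a vertex $v_\lambda$ for each literal $\lambda$ in the above order. Add a first spine vertex with child $f_0$. After the literals of each $x_i$, add a spine vertex with child $f_i$, and give the last of these the further child $f_{p+1}$. Give each leaf $z_{ij}$ a parent $r_{ij}$. If $\lambda$ is $[x_i<j]$ or $[x_i\ge j]$, write $r(\lambda)=r_{ij}$. For each literal $\lambda$ in no clause, add the arc $(v_\lambda,r(\lambda))$. For each clause with literals $\lambda_1,\ldots,\lambda_c$, add a {\em gadget} with new vertices $g_j,o_j$ for $1\le j\le c$ and $u_j,t_j$ for $1\le j<c$. Its arcs are
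$$(v_{\lambda_j},g_j),\ (o_j,r(\lambda_j))\qquad(1\le j\le c)$$
and
$$(g_j,u_j),\ (g_{j+1},u_j),\ (u_j,t_j),\ (t_j,o_j),\ (t_j,o_{j+1})\qquad(1\le j<c).$$
Suppressing $g_1$, $g_c$, $o_1$, and $o_c$ in each gadget gives a binary network $\cN$. Every path through a gadget uses one of $u_1,\ldots,u_{c-1}$. On the other hand, for any index $j_0$, the gadget has disjoint paths from $v_{\lambda_j}$ to $r(\lambda_j)$ for all $j\ne j_0$: use $u_j$ if $j<j_0$, and $u_{j-1}$ if $j>j_0$.

Suppose that $\Phi$ is satisfied. For each pair $(i,j)$, exactly one of $[x_i<j]$ and $[x_i\ge j]$ is false. Call it $\lambda$, and join $v_\lambda$ to $z_{ij}$. No clause has all of its literals false, so these paths can be chosen to be disjoint. They leave the spine in the order prescribed by $\cT$, and so $\cN$ displays $\cT$.

Conversely, an embedding of $\cT$ contains the spine, which is on the only path to $f_{p+1}$. The paths from the spine to the leaves $z_{ij}$ are disjoint, and leave the spine in the order prescribed by $\cT$. In particular, the path to $z_{ij}$ leaves between the parents of $f_{i-1}$ and $f_i$, and so at $v_\lambda$ for a literal $\lambda$ of $x_i$. As no clause has two literals of $x_i$, we have $r(\lambda)=r_{ij}$. Thus $\lambda$ is $[x_i<j]$ or $[x_i\ge j]$. Because of the order, the indices $j$ of the first kind form an initial segment of $\{1,\ldots,m_i\}$. Let $x_i$ be the length of this segment. Then the literals at which paths leave the spine are exactly the false ones. No gadget carries $c$ disjoint paths, so every clause is satisfied. This proves (i).

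Let $G^*$ be obtained from $G$ by replacing each clause vertex by its gadget, which has at most $14$ vertices. Making the same replacement in the bags of a tree decomposition shows that $G^*$ has treewidth less than $14(k+1)$. A gadget has a plane drawing in four rows, with $g_1,\ldots,g_c$ on the outer face. Up to reflection, three objects have only one cyclic order, so $G^*$ is planar under the hypotheses of (iii). Every $r_{ij}$ is visible. Hence every resolution of $\cN$ is obtained from $G^*$ by subdividing edges, attaching pendant vertices, suppressing vertices of degree two, and deleting edges. These operations preserve planarity and do not increase treewidth, so (ii) and (iii) follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}{\rm (i)}]
The case of bounded treewidth is Theorem~\ref{main}, and both problems are in NP. Suppose that $\cG$ has unbounded treewidth. The graphs that exclude a fixed planar graph as a minor have bounded treewidth~\cite{rob86}, and a minor of maximum degree at most three is a topological minor. So $\cG$ contains every planar graph of maximum degree at most three. It therefore suffices to show that {\sc Tree Containment} is NP-hard for binary networks whose resolutions are all planar.

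De Berg and Khosravi~\cite{ber12} showed that {\sc 3-Sat} is NP-complete in the following form. Each clause has at most three literals, all positive or all negative. The incidence graph is given with a plane drawing in which the variables are on a horizontal line, the positive clauses and their edges are above it, and the negative clauses and their edges are below it. By unit propagation, which only deletes parts of the drawing, we may assume that each clause has two or three distinct variables and that each variable occurs.

Replace a Boolean variable having $\alpha$ positive and $\gamma$ negative occurrences by a variable $x$ with values in $\{0,\ldots,\alpha+\gamma\}$. From left to right, replace its positive occurrences by $[x<1],\ldots,[x<\alpha]$, and its negative occurrences by $[x\ge\alpha+1],\ldots,[x\ge\alpha+\gamma]$. A satisfying Boolean assignment gives a solution of the new formula, by taking $x=0$ for true and $x=\alpha+\gamma$ for false. Conversely, a solution gives a satisfying assignment, by declaring the variable true when $x<\alpha$. Drawing the path of literals along the horizontal line shows that the layout graph is planar. The result now follows from Lemma~\ref{gadget}.
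\end{proof}

For the second part, we repeat a list of tests until some monotone counters must have stopped moving. This device is due to Lokshtanov, Marx, and Saurabh~\cite{lok18}.

\begin{proof}[Proof of Theorem~\ref{sharp}{\rm (ii)}]
Deciding whether a graph $\Gamma$ has a clique of size $k$ is W[1]-hard in $k$~\cite{dow95}. Let $\Gamma$ have vertex set $\{0,\ldots,q-1\}$, where $q,k\ge2$. A {\em conflict} is a tuple $(i,\alpha,j,\gamma)$, where $1\le i<j\le k$ and $\alpha$ and $\gamma$ are equal or non-adjacent vertices. Write down the list of all conflicts $k(q-1)+1$ times in succession, and let $M$ be the total length.

For $1\le i\le k$ and $0\le\tau\le M$, take a variable $x_{i,\tau}$ with values in $\{0,\ldots,3q-1\}$, and order these variables lexicographically. Put $y_{i,\tau}=\lfloor x_{i,\tau}/3\rfloor$. For each $\tau\in\{1,\ldots,M\}$, there are two kinds of clauses. The {\em copy clauses} are
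$$[x_{i,\tau-1}\ge3\alpha]\vee[x_{i,\tau}<3\alpha]\qquad(1\le i\le k,\ 1\le\alpha\le q-1).$$
Together, they say that $y_{i,\tau}\le y_{i,\tau-1}$ for all $i$. If the $\tau$-th conflict is $(i,\alpha,j,\gamma)$, then the {\em test clause} is
$$[x_{i,\tau-1}\ge3\alpha+4]\vee[x_{i,\tau}<3\alpha-1]\vee[x_{j,\tau-1}\ge3\gamma+4]\vee[x_{j,\tau}<3\gamma-1],$$
where terms with a threshold outside $\{1,\ldots,3q-1\}$ are omitted. At least two terms remain. The thresholds in test clauses are not multiples of three, so no literal occurs twice, and we have a threshold formula.

If $y_1,\ldots,y_k$ are the vertices of a clique, then $x_{i,\tau}=3y_i+1$ satisfies every clause. Conversely, in any solution, the sum $\sum_iy_{i,\tau}$ decreases at most $k(q-1)$ times. So, throughout some copy of the list, each $y_{i,\tau}$ has a constant value $y_i$. For each conflict $(i,\alpha,j,\gamma)$, the test clause then gives $y_i\ne\alpha$ or $y_j\ne\gamma$. Hence $y_1,\ldots,y_k$ form a clique of size $k$.

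It remains to bound the treewidth of the layout graph. For $0\le\tau\le M+1$, let $S_{i,\tau}$ be the subgraph induced by the literals $[x_{i,\tau-1}\ge\cdot\,]$ and $[x_{i,\tau}<\cdot\,]$, where these exist, and the copy clauses joining them. Its literals form a subpath of the path of literals, and we call the ends of this subpath the {\em ends} of $S_{i,\tau}$. Apart from at most one edge, $S_{i,\tau}$ is a subgraph of a subdivided ladder, so it has treewidth at most three. Let $W_\tau$ consist of
\begin{itemize}
\item the ends of $S_{i,\tau}$ and $S_{i,\tau+1}$, for all $i$;
\item the first literal of $S_{i,0}$ and the last literal of $S_{i,M+1}$, for all $i$; and
\item the $\tau$-th test clause and its literals,
\end{itemize}
again where these exist. Then $|W_\tau|\le6k+5$, and the sets $W_\tau$ containing any given vertex are consecutive. Each edge that is in no $S_{i,\tau}$ has both ends in some $W_\tau$. Moreover, a vertex of $S_{i,\tau}$ that is in any of these sets is in $W_\tau$. Arrange $W_0,\ldots,W_{M+1}$ as the bags of a path. For each $i$ and $\tau$, attach to $W_\tau$ a tree decomposition of $S_{i,\tau}$ of width at most three, with $W_\tau$ added to each of its bags. This is a tree decomposition of the layout graph of width at most $6k+8$.

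By Lemma~\ref{gadget}, we obtain in polynomial time an instance of {\sc Tree Containment} that is equivalent to $(\Gamma,k)$ and whose network is binary with resolved treewidth less than $14(6k+9)$.
\end{proof}

\end{document}
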